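# An elementary proof of the limit law for the successive minima of the Petersson norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Purohit proved that the normalized successive maxima of the lattices of integral cusp forms for any finite index subgroup of $\mathrm{PSL}_2(\mathbb Z)$ have a limit distribution, whose support is bounded above and unbounded below. We give a short, self-contained proof. One inequality, obtained by counting monomials, gives both convergence and the absence of escape of mass. The field norm and trace to $\mathbb Z[j]$ give the two statements about the support.

## 1. The theorem and earlier work

Let $\Gamma$ be a subgroup of finite index in $\Gamma(1)=\mathrm{PSL}_2(\mathbb Z)$, not necessarily a congruence subgroup. Let $j:X\to\mathbb P^1_E$ be a model of its modular curve and $j$-map over a number field $E\subset\mathbb C$, with $X$ smooth, projective and geometrically connected. Let $D$ be the reduced divisor of cusps. Let $\mathscr X$ be a desingularization of the normalization of $\mathbb P^1_{\mathbb Z}$ in $X$, and let $\mathscr L$ be the pullback of $\mathcal O(\overline\infty)$ to $\mathscr X$. The lattice of integral cusp forms of weight $12k$ is
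$$\mathscr S_k=H^0(\mathscr X,\mathscr L^{\otimes k})\cap H^0(X,\mathscr L_{\mathbb Q}^{\otimes k}(-D)).$$
It carries the Petersson norm $\|\cdot\|_k$, recalled in (2) below. Let $d_k$ be its rank over $\mathbb Z$, let $\mu_{k,1},\dots,\mu_{k,d_k}$ be its successive minima, and put
$$\nu_k=\frac1{d_k}\sum_{i=1}^{d_k}\delta_{-\frac1k\log\mu_{k,i}}.$$
Finally, set
$$h=[E:\mathbb Q],\qquad n=h\,[\Gamma(1):\Gamma],\qquad t_0=6\log 12-6=8.909\ldots$$

**Theorem 1.** *The measures $\nu_k$ converge weakly to a Borel probability measure $\nu$ on $\mathbb R$, whose support is bounded above and unbounded below. More precisely,*
$$\operatorname{supp}\nu\subset(-\infty,-t_0],\qquad \nu\big((-\infty,-t)\big)\ge \tfrac1n\,e^{-(t-t_0)/6}\quad\text{for all }t\ge t_0 .$$

**Known proofs.** The first sentence of Theorem 1 is the main theorem of Purohit [P, Theorem 1.1]. The case $\Gamma=\Gamma(1)$, $E=\mathbb Q$ is due to Chinburg, Guignard and Soulé [CGS, Theorem 3.2.2], who bound the support above by $2\pi-t_0$.

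Purohit's is the only complete proof of the general case that I know. It has the following steps.

1. Bergman kernel asymptotics [AMM] compare the $L^2$ and sup norms.
2. Arithmetic intersection theory [K, BGS] bounds the first minimum.
3. Chen's convergence theorem for quasi-filtered algebras [C] is applied to a sequence of auxiliary algebras, and a second limit is taken.
4. Estimates for specially constructed bases show that no mass escapes.
5. A comparison between levels reduces unboundedness to the theorem of [CGS].

Given suitable norm estimates, steps 3 and 4 could be replaced by the equidistribution theorem of Boucksom and Chen [BC, Theorem A]; see also [BiC] for singular metrics. That route rests on the theory of Okounkov bodies, and it leaves the other steps to be done.

**What is new.** The contribution here is the proof, which uses none of the results just listed, not even the level one case. Beyond standard facts about curves and their models, it needs only the sub-mean-value inequality, Cauchy's estimate and linear algebra. The explicit bounds in Theorem 1 are by-products, and I do not claim that they are optimal. Section 5 also recovers Purohit's comparison between levels [P, Theorem 1.2], which is no longer needed for Theorem 1.

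**Sources of the ideas.** Lemma 1 is the usual sub-mean-value argument for Gromov's inequality, with an extra factor $\Delta$ to dispose of the cusps. Lemma 2 combines Fekete's argument with the classical linear analogue of the Cauchy–Davenport inequality (see [BCZ]). Studying spans of small sections through orders of vanishing is in the spirit of [BC]. The use of the first Fourier coefficient comes from [CGS, §3.3], and traces appear in [P, §4] as Galois averages.

## 2. The lattices and their norms

This section unwinds the definitions. Let $K$ be the function field of $X$, so that $[K:\mathbb Q(j)]=n$. We regard sections of $\mathscr L^{\otimes k}$ as elements $f\in K$; the corresponding modular form is $f\Delta^k$.

The bundle $\mathcal O(\overline\infty)$ is generated by $1$ on $\operatorname{Spec}\mathbb Z[j]$ and by $j$ on $\operatorname{Spec}\mathbb Z[1/j]$. Desingularizing a normal scheme does not change its regular functions. Hence
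$$f\in\mathscr S_k\iff\begin{cases}f\text{ is integral over }\mathbb Z[j],\\ f/j^k\text{ is integral over }\mathbb Z[1/j]\text{ and vanishes at the cusps.}\end{cases}\tag{1}$$
It follows that:

- $\mathscr S_k$ is an $\mathcal O_E$-module containing $1,j,\dots,j^{k-1}$;
- $\mathscr S_k\mathscr S_l\subset\mathscr S_{k+l}$ and $\mathscr S_k\subset\mathscr S_{k+1}$;
- the norm $\operatorname{Nm}$ and trace $\operatorname{Tr}$ of $K/\mathbb Q(j)$ map $\mathscr S_k$ into the integrally closed ring $\mathbb Z[j]$.

By Riemann–Roch, $d_k=nk+O(1)$.

Write $z=x+iy$ for a point of the upper half-plane $\mathfrak h$, and put
$$\Omega=\{z\in\mathfrak h:|x|\le\tfrac12,\ |z|\ge1\},\qquad dA=\frac{dx\,dy}{y^2},\qquad w(z)=|\Delta(z)|(4\pi y)^6 .$$
The function $w$ is $\Gamma(1)$-invariant. Since $\Delta$ decays exponentially as $y\to\infty$, both $w$ and $yw$ are bounded on $\Omega$.

For each embedding $\sigma:E\to\mathbb C$, the curve $X\otimes_{E,\sigma}\mathbb C$ with its $j$-map is the modular curve of a subgroup $\Gamma_\sigma$ of the same index as $\Gamma$. By definition [P, §§2.3–2.4],
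$$\|f\|_k^2=\frac1n\sum_\sigma\int_{\Gamma_\sigma\backslash\mathfrak h}|f^\sigma|^2w^{2k}\,dA .$$
The maps $f\mapsto f^\sigma\circ\gamma$, for all $\sigma$ and all $\gamma\in\Gamma_\sigma\backslash\Gamma(1)$, are the $n$ embeddings of $K$ over $\mathbb Q(j)$ into the field of meromorphic functions on $\mathfrak h$. Denote them by $f\mapsto f_\tau$. Composition with an element of $\Gamma(1)$ permutes them, and
$$\operatorname{Nm}f=\prod_\tau f_\tau,\qquad \operatorname{Tr}f=\sum_\tau f_\tau,\qquad \|f\|_k^2=\frac1n\int_\Omega\sum_\tau|f_\tau|^2w^{2k}\,dA.\tag{2}$$
For $f\in\mathscr S_k$, every $f_\tau$ is holomorphic on $\mathfrak h$.

For $f\in K$ and $k\ge0$, define the (possibly infinite) sup norm
$$M_k(f)=\max_\tau\ \sup_{\mathfrak h}\,|f_\tau|\,w^k .$$
It is submultiplicative, and $\Omega$ has area $\pi/3<4$, so
$$M_{k+l}(fg)\le M_k(f)M_l(g),\qquad \|f\|_k\le 2M_k(f).\tag{3}$$

We count successive minima by means of
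$$U_k(t)=\operatorname{span}_{\mathbb Q}\{f\in\mathscr S_k:\|f\|_k\le e^{tk}\},\qquad N_k(t)=\dim_{\mathbb Q}U_k(t).$$
Thus $N_k(t)$ is the number of $i$ with $\mu_{k,i}\le e^{tk}$, and
$$\nu_k\big([-t,\infty)\big)=N_k(t)/d_k.\tag{4}$$

## 3. Three lemmas

**Lemma 1.** *There is a constant $C>0$ such that $M_{k+1}(f)\le Ck\,\|f\|_k$ for all $k\ge1$ and all $f\in\mathscr S_k$.*

*Proof.* The function $\rho=\sum_\tau|f_\tau|^2w^{2k}$ is $\Gamma(1)$-invariant. The function $\rho\,y^{-12k}$ is a sum of squared moduli of holomorphic functions, so it is subharmonic.

Let $z_0=x_0+iy_0\in\Omega$, and let $B$ be the Euclidean disc with centre $z_0$ and radius $1/(4k)$. The sub-mean-value inequality on $B$ gives
$$\frac{\rho(z_0)}{y_0^2}\le\frac{16k^2}{\pi}\int_B\Big(\frac{y_0}{y}\Big)^{12k-2}\rho\,dA .$$
The disc lies in the region $\{|x|\le1,\ y\ge\frac12\}$. So $y_0/y\le1+\frac1{2k}$ on $B$, and $(y_0/y)^{12k-2}\le e^6$.

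This region is covered by a finite number $R$ of $\Gamma(1)$-translates of $\Omega$: three cover the part $y\ge1$, and the part $y\le 1$ is compact. By (2), $\int_B\rho\,dA\le Rn\|f\|_k^2$. Therefore
$$\rho(z_0)\,w(z_0)^2\le\frac{16e^6Rn}{\pi}\,\Big(\sup_\Omega yw\Big)^2k^2\|f\|_k^2 .$$
By invariance, this bound for $\rho w^2=\sum_\tau|f_\tau|^2w^{2k+2}$ holds on all of $\mathfrak h$. ∎

The next lemma is the main step. It says that small vectors in one weight produce about the same proportion of small vectors in every large weight.

**Lemma 2.** *Let $m\ge1$ be an integer, and let $s,t\in\mathbb R$ satisfy $Cm\,e^{sm}<e^{t(m+1)}$. Then*
$$\liminf_{k\to\infty}\frac{N_k(t)}{k}\ \ge\ \frac{N_m(s)-h}{m+1}.$$

*Proof.* We may assume $N_m(s)>0$. Choose a maximal $E$-linearly independent family $g_1,\dots,g_r$ in $\{f\in\mathscr S_m:\|f\|_m\le e^{sm}\}$. Its $E$-span contains $U_m(s)$, so $hr\ge N_m(s)$.

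We claim that, for $q\ge1$, the monomials of degree $q$ in $g_1,\dots,g_r$ span an $E$-space of dimension at least $q(r-1)+1$. Extending scalars from $E$ to $\mathbb C$ preserves dimensions, so we may regard the $g_i$ as $\mathbb C$-linearly independent holomorphic functions on $\mathfrak h$. By Gaussian elimination, their complex span has a basis $u_1,\dots,u_r$ with strictly increasing orders of vanishing at a chosen point. Start with $u_1^q$, and repeatedly replace one factor $u_i$ by $u_{i+1}$ until $u_r^q$ is reached. This gives $q(r-1)+1$ products with distinct orders of vanishing. They are linearly independent and lie in the complex span of the monomials, which proves the claim.

Now write $k=q(m+1)+b$ with $q\ge1$ and $0\le b\le m$. Consider the elements $\alpha G$, where $\alpha$ runs through a fixed $\mathbb Z$-basis of $\mathcal O_E$ and $G$ through the monomials of degree $q$ in the $g_i$. They lie in $\mathscr S_{qm}\subset\mathscr S_k$. By the claim, they span a $\mathbb Q$-space of dimension at least
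$$hq(r-1)\ge q\,(N_m(s)-h).$$
By (3) and Lemma 1,
$$e^{-tk}\|\alpha G\|_k\le 2e^{-tb}M_b(\alpha)\left(\frac{Cm\,e^{sm}}{e^{t(m+1)}}\right)^{q}.$$
There are finitely many pairs $(\alpha,b)$, and $M_b(\alpha)$ is finite because $w$ is bounded. So the right side is less than $1$ for all large $k$. Then $N_k(t)\ge q\,(N_m(s)-h)$, and $q/k\to1/(m+1)$. ∎

For $0<c\le1$, put $T(c)=t_0-6\log c$.

**Lemma 3.** *If $k\ge1$ and $P\in\mathbb Z[j]$ is nonzero of degree at least $(1-c)k$, then $M_k(P)\ge e^{T(c)k}$.*

*Proof.* The Fourier expansion of $P\Delta^k$ begins with $a\,e^{2\pi i\ell z}$, where $\ell=k-\deg P\le ck$ and $a$ is the leading coefficient of $P$. Since $|a|\ge1$, Cauchy's estimate gives
$$\max_x|(P\Delta^k)(x+iy)|\ge e^{-2\pi cky}\qquad\text{for every }y>0 .$$
Multiply by $(4\pi y)^{6k}$ and take $y=3/(\pi c)$. This gives $M_k(P)\ge(12/c)^{6k}e^{-6k}=e^{T(c)k}$. ∎

## 4. Proof of Theorem 1

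Let $\underline F(t)$ and $\overline F(t)$ be the lower and upper limits of $N_k(t)/d_k$ as $k\to\infty$. They are nondecreasing functions with values in $[0,1]$. Put $F(t)=\lim_{u\downarrow t}\underline F(u)$, which is nondecreasing and right-continuous. Recall that $d_k\sim nk$.

**Convergence.** If $s<t$, the hypothesis of Lemma 2 holds for all large $m$. Taking the upper limit over $m$ gives $\overline F(s)\le\underline F(t)$. Hence, for every $t$,
$$F(t-)\le\underline F(t)\le\overline F(t)\le F(t).$$
So $N_k(t)/d_k\to F(t)$ at every continuity point of $F$.

**No mass escapes.** Fix $m$ and choose $s$ so large that $N_m(s)=d_m$. For all large $t$, Lemma 2 gives
$$F(t)\ge\frac{d_m-h}{n(m+1)} .$$
The right side tends to $1$ as $m\to\infty$. Hence $F(t)\to1$ as $t\to+\infty$.

**The support is bounded above.** Let $0\ne f\in\mathscr S_k$. Then $\operatorname{Nm}f$ is a nonzero element of $\mathbb Z[j]$. Lemma 3 with $c=1$, formula (2) and Lemma 1 give
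$$e^{t_0n(k+1)}\le M_{n(k+1)}(\operatorname{Nm}f)\le M_{k+1}(f)^n\le\big(Ck\|f\|_k\big)^n .$$
So for $t<t_0$ we have $N_k(t)=0$ for all large $k$. Thus $F$ vanishes on $(-\infty,t_0)$.

We have shown that $F$ is the distribution function of a probability measure. Let $\nu$ be the reflection of that measure, so that $\nu([-t,\infty))=F(t)$. Convergence of distribution functions at continuity points is equivalent to weak convergence. By (4), $\nu_k\to\nu$ weakly, and $\operatorname{supp}\nu\subset(-\infty,-t_0]$.

**The support is unbounded below.** Let $0<c\le1$ and $t<T(c)$. If $k$ is large, every $f\in\mathscr S_k$ with $\|f\|_k\le e^{tk}$ satisfies
$$M_{k+1}(\operatorname{Tr}f)\le nM_{k+1}(f)\le nCk\,e^{tk}<e^{T(c)(k+1)}.$$
By Lemma 3, $\operatorname{Tr}f$ is zero or has degree less than $(1-c)(k+1)$. By linearity, the same holds for every $f\in U_k(t)$.

On the other hand, $\operatorname{Tr}j^a=nj^a$. So the elements $j^a\in\mathscr S_k$ with $(1-c)(k+1)\le a<k$ are linearly independent modulo $U_k(t)$. This gives
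$$d_k-N_k(t)\ge ck-2 .$$
Hence $\overline F\le1-c/n$ on the open interval $(-\infty,T(c))$, and the same holds for $F$. Given $t\ge t_0$, let $c$ increase to $e^{-(t-t_0)/6}$. We obtain
$$\nu\big((-\infty,-t)\big)=1-F(t)\ge\tfrac1n\,e^{-(t-t_0)/6}>0 .$$
This completes the proof of Theorem 1. ∎

## 5. Change of level

The same counting functions give Purohit's second theorem, without passing to Galois closures.

**Theorem 2** ([P, Theorem 1.2]). *Let $\Gamma'\subset\Gamma$ be finite index subgroups of $\Gamma(1)$, with models $X',X$ and limit measures $\nu',\nu$. Suppose that a $\mathbb Q$-morphism $X'\to X$ of degree $d$ is a model of the natural map of modular curves. Then*
$$\nu'=\tfrac1d\,\nu+\big(1-\tfrac1d\big)\,\omega$$
*for some Borel probability measure $\omega$ on $\mathbb R$.*

*Proof.* Use primes for objects attached to $X'$. We have $\mathbb Q(j)\subset K\subset K'$ and $n'=dn$, and each embedding $\tau$ of $K$ has $d$ extensions to $K'$. By (1) and (2), $\mathscr S_k\subset\mathscr S'_k$ isometrically. Hence $U_k(t)\subset U'_k(t)$.

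The relative trace $\operatorname{Tr}_{K'/K}$ preserves the conditions in (1), so it maps $\mathscr S'_k$ into $\mathscr S_k$. By (2) and Cauchy–Schwarz, it multiplies norms by at most $d$. On $K$ it is multiplication by $d$. Therefore, for $s<u<t$ and all large $k$,
$$U_k(t)\cap U'_k(s)\subset\operatorname{Tr}_{K'/K}U'_k(s)\subset U_k(u).$$
The left side is the kernel of $U_k(t)\to U'_k(t)/U'_k(s)$, so
$$N'_k(t)-N'_k(s)\ge N_k(t)-N_k(u).$$

Take $s,u,t$ among the common continuity points of $F$ and $F'$, which are dense. Divide by $nk$, let $k\to\infty$, and then let $u\downarrow s$. This gives
$$d\cdot\big(F'(t)-F'(s)\big)\ge F(t)-F(s).$$
So the right-continuous function $d\cdot F'-F$ is nondecreasing, with limit $0$ at $-\infty$ and limit $d-1$ at $+\infty$. Equivalently, $d\cdot\nu'-\nu$ is a positive measure of mass $d-1$. If $d>1$, take $\omega=(d\cdot\nu'-\nu)/(d-1)$. If $d=1$, then $\nu'=\nu$ and any $\omega$ will do. ∎
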